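\documentclass[envcountsect,envcountsame,runningheads]{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumerate,stmaryrd}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tips}{\operatorname{tips}}
\newcommand{\Nat}{\mathbb{N}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\restrict}{\mathord{\restriction}}
\newcommand{\aut}[1]{\mathcal{#1}}
\newcommand{\struct}[1]{\mathfrak{#1}}
\newcommand{\state}[1]{\llbracket #1\rrbracket}

\begin{document}

\title{Pigeonholes Suffice to Decide Word Automaticity of Tree Automatic
Scattered Linear Orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Pigeonholes Suffice to Decide Word Automaticity}
\institute{}
\maketitle

\begin{abstract}
Huschenbett showed that one can decide whether a scattered linear ordering
presented by tree automata also has a presentation by word automata, and
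that such a presentation can be computed if it exists. We give a short proof
of this theorem. One pigeonhole observation replaces both Ramsey's theorem
and the analysis of lexicographic products, and first-order definitions in a
single word automatic structure replace the monadic second-order
interpretations. The rank bound for word automatic orderings, which the
original proof cites, is proved as well. We rely on only two textbook facts
about automata and grammars.
\end{abstract}

\section{Introduction}

A structure is \emph{word automatic} if its elements can be named by words so
that synchronous finite automata recognise the set of names and all
relations. This notion goes back to Hodgson~\cite{Hod82} and to Khoussainov
and Nerode~\cite{KN95}. Allowing finite trees as names gives the \emph{tree
automatic} structures of Blumensath~\cite{Blu99}.

Linear orderings already distinguish the two classes.
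Delhomm\'e~\cite{Del04} showed that the word automatic ordinals are those
below $\omega^\omega$ and the tree automatic ones those below
$\omega^{\omega^\omega}$. Khoussainov, Rubin, and Stephan~\cite{KRS05}
extended the first bound by proving that word automatic linear orderings have
finite condensation rank. For the corresponding results on trees,
see~\cite{Hus13,Hus16,JKSS16}.

Huschenbett~\cite{Hus12} proved that, among scattered orderings, the border
between the two classes can be found algorithmically. His theorem is the
subject of this paper.

\begin{theorem}[Huschenbett \cite{Hus12}]
\label{thm:main}
There is an algorithm which takes a tree automatic presentation of a
scattered linear ordering $\struct L$, decides whether $\struct L$ is word
automatic, and in the affirmative case outputs a word automatic presentation
of $\struct L$.
\end{theorem}

\noindent We keep his criterion, that the domain be \emph{slim}, and with it
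the division into three steps: slimness is decidable
(Theorem~\ref{thm:dichotomy}), sufficient (Theorem~\ref{thm:slim}), and
necessary (Theorem~\ref{thm:fat}). The ideas of reading a slim tree level by
level and of varying several subtrees independently also come
from~\cite{Hus12}. Each step receives a simpler proof.

The main change concerns necessity. In~\cite{Hus12}, the varying subtrees are
made homogeneous by Ramsey's theorem, the resulting ordering is shown to be a
lexicographic product, and the theorem of Khoussainov, Rubin, and Stephan is
applied. We never determine this ordering. We only note that, after one use
of the pigeonhole principle, varying two disjoint groups of subtrees produces
two sets of which one lies entirely below the other
(Lemma~\ref{lem:faces}). This already forces infinite rank, for a notion of
rank that also makes the bound for word automatic orderings quick to prove.

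For decidability, we count the replaceable subtrees with a context-free
grammar, in place of analysing cycles in the transition graph. For
sufficiency, we allow a tree to have many codes and encode runs in the same
way as trees. As a result, we need neither characterise the image of the
encoding nor align the codes of different trees.

\section{Background}

Our conventions for trees and presentations agree with~\cite{Hus12}.
Alphabets and signatures are finite, signatures are relational, and
$[m,n]=\{m,\dotsc,n\}$. For an alphabet $\Sigma$ we write
$\Sigma_\Box=\Sigma\cup\{\Box\}$, where $\Box$ is a fresh padding symbol.

\paragraph{Automatic Structures.}
The \emph{convolution} $w_1\otimes\dotsb\otimes w_k$ of words over $\Sigma$
is the word over $\Sigma_\Box^k$ obtained by padding the $w_i$ on the right
to the length of the longest and reading them in parallel. A relation is
\emph{automatic} if the convolutions of its tuples form a regular language. A
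\emph{word automatic presentation} consists of finite automata recognising in
this sense the domain and the relations of a structure whose elements are
words. Every structure isomorphic to one so presented is \emph{word
automatic}. For instance, the length-lexicographic order is an automatic
well-ordering of $\Sigma^\star$.

\begin{theorem}[cf.~\cite{KN95,Blu99}]
\label{thm:FO}
From a word automatic presentation of a structure and a first-order formula
one can compute a finite automaton recognising the relation which the formula
defines in that structure.
\end{theorem}

\paragraph{Tree Automata.}
A \emph{tree} over $\Sigma$ is a map $t\colon\dom(t)\to\Sigma$ whose set of
\emph{nodes} $\dom(t)\subseteq\{0,1\}^\star$ is finite, non-empty,
prefix-closed, and contains $u0$ exactly when it contains $u1$. We put
$t(u)=\Box$ for $u\notin\dom(t)$. The nodes of length $\ell$ form
\emph{level}~$\ell$, and the \emph{height} of $t$ is the greatest length of a
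node. The subtree at a node $u$ is $t\restrict u\colon v\mapsto t(uv)$.

A \emph{tree automaton} $\aut A=(Q,\iota,\delta,F)$ assigns to each tree $t$ a
state $\aut A(t)$ from the finite set $Q$. This state is
$\iota(t(\epsilon))$ if $t$ has one node, and
$\delta\bigl(t(\epsilon),\aut A(t\restrict0),\aut A(t\restrict1)\bigr)$
otherwise. The automaton recognises the set of all $t$ with $\aut A(t)\in F$.
The convolution $t_1\otimes\dotsb\otimes t_k$ is the tree
$u\mapsto(t_1(u),\dotsc,t_k(u))$ on $\bigcup_i\dom(t_i)$. With these notions,
\emph{tree automatic} presentations and structures are defined as for words.

Given nodes $u_1,\dotsc,u_d$ of $t$ which are pairwise incomparable in the
prefix order, $t[s_1,\dotsc,s_d]$ denotes the result of replacing each
$t\restrict u_i$ by the tree $s_i$. For fixed $t$ and $u_1,\dotsc,u_d$, the
state of this tree depends only on the states of the $s_i$. Moreover,
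\begin{equation}
\label{eq:conv}
  t[s_1,\dotsc,s_d]\otimes t[s'_1,\dotsc,s'_d]
  =(t\otimes t)[s_1\otimes s'_1,\dotsc,s_d\otimes s'_d]\,.
\end{equation}

\paragraph{Grammars.}
Our second textbook fact concerns context-free languages. It also applies to
the language of a tree automaton, which becomes context-free when trees are
written as terms.

\begin{theorem}[cf.~\cite{HU79}]
\label{thm:CFG}
One can decide whether a context-free grammar generates a finite language
and, if so, list this language.
\end{theorem}

\paragraph{Linear Orderings.}
A strict linear ordering $(L;<)$ is \emph{scattered} if it contains no copy
of $(\mathbb Q;<)$. For $a<b$, the \emph{interval} $(a,b)$ is
$\{c\in L\mid a<c<b\}$. For $X,Y\subseteq L$ we write $X<Y$ if $x<y$ for all
$x\in X$ and $y\in Y$. We call $X$ and $Y$ \emph{separated} if $X<Y$ or
$Y<X$.

\section{Slim Tree Languages and Boxes}

This section establishes an effective dichotomy: a regular tree language
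either has levels of bounded size or allows arbitrarily many subtrees to be
varied independently. The first half of the next definition is
from~\cite{Hus12}. The word ``box'' is borrowed from Delhomm\'e's
decomposition technique (cf.~\cite{Del04,Hus13}).

\begin{definition}
The \emph{thickness} of a tree is the size of its largest level. A set of
trees is \emph{slim} if their thickness is bounded, and \emph{fat} otherwise.

A \emph{$d$-box} is a set
$\{t[s_1,\dotsc,s_d]\mid s_1\in X_1,\dotsc,s_d\in X_d\}$, where $t$ is a tree
with pairwise incomparable nodes $u_1,\dotsc,u_d$ and each $X_i$ is an
infinite set of trees.
\end{definition}

\begin{theorem}
\label{thm:dichotomy}
One can decide whether the language $L$ of a given tree automaton is slim. If
it is slim, one can compute a bound on the thickness of its members. If it is
fat, it includes a $d$-box for every $d\geq1$.
\end{theorem}

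\begin{proof}
Let $\aut A=(Q,\iota,\delta,F)$ be the automaton. Call a state \emph{free} if
it is the state of infinitely many trees. By Theorem~\ref{thm:CFG}, we can
compute the free states, and a number $h$ exceeding the heights of the
finitely many trees whose state is not free.

Call a node $u$ of $t$ \emph{free} if $\aut A(t\restrict u)$ is free, and a
\emph{tip} if it is free and has no free child. The parent of a free node is
free, so the tips of $t$ are pairwise incomparable. Every free node is a
prefix of a tip. Let $\tips(t)$ be the number of tips of $t$.

Consider the grammar with productions $S\to q$ for $q\in F$, $q\to\epsilon$
for $q=\iota(a)$, and $q\to pp'$ for $q=\delta(a,p,p')$. Append the terminal
$\#$ to each production that has a free state on the left and none on the
right. By induction, $q$ derives exactly the words $\#^{\tips(t)}$ with
$\aut A(t)=q$. So $S$ generates $\{\#^{\tips(t)}\mid t\in L\}$, and
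Theorem~\ref{thm:CFG} lets us decide whether $\tips$ is bounded on $L$ and,
if so, compute a bound $k$.

Suppose $k$ is such a bound and $t\in L$. Each level of $t$ has at most $k$
free nodes. Every node on a level $\ell\geq h$ has a prefix on level
$\ell-h$, and this prefix is free because its subtree has height at least
$h$. Hence level $\ell$ has at most $k2^h$ nodes. The levels $\ell<h$ have
fewer than $2^h$ nodes each. Thus $L$ is slim, with bound $(k+1)2^h$.

Suppose $\tips$ is unbounded on $L$. Given $d$, take $t\in L$ with distinct
tips $u_1,\dotsc,u_d$. The sets
$X_i=\{s\mid\aut A(s)=\aut A(t\restrict u_i)\}$ define a $d$-box included in
$L$. Choosing all $s_i\in X_i$ of height at least $\ell=\max_i|u_i|$ gives a
member of $L$ with at least $d$ nodes on level $\ell$. Thus $L$ is fat.\qed
\end{proof}

\section{Slim Domains Yield Word Automatic Presentations}

The second step does not involve orderings and works for any signature.

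\begin{theorem}
\label{thm:slim}
A tree automatic presentation with slim domain can be effectively turned into
a word automatic presentation of an isomorphic structure.
\end{theorem}

\noindent Let $L$ be the domain, a set of trees over $\Sigma$. Compute a bound
$K\geq1$ on their thickness by Theorem~\ref{thm:dichotomy}, and put $N=mK$,
where $m\geq1$ bounds the arities of the relations. Let $\Gamma$ be an
alphabet containing $\Sigma$ and the states of all automata in the
presentation. Both the members of $L$ and the runs of these automata on
tuples from $L$ are then trees over $\Gamma$ of thickness at most $N$.

\subsection{The Codes}

We describe such a tree by a decision diagram of bounded width, written as
the word of its layers. Words of this kind have been used elsewhere, for
instance in~\cite{MO22}. A \emph{layer} is a pair $(\lambda,\sigma)$ of maps
\[
  \lambda\colon[0,N]\to\Gamma_\Box
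  \quad\text{and}\quad
  \sigma\colon[0,N]\times\{0,1\}\to[0,N]\,.
\]
The layers form a finite alphabet $\Delta$, and every non-empty word
$w=(\lambda_0,\sigma_0)\dotso(\lambda_h,\sigma_h)$ over $\Delta$ is a
\emph{code}. It defines a numbering $\nu$ and a map
$t_w\colon\{0,1\}^\star\to\Gamma_\Box$ by
\begin{equation}
\label{eq:code}
  \nu(\epsilon)=1,\qquad
  \nu(ub)=\sigma_{|u|}(\nu(u),b),\qquad
  t_w(u)=\lambda_{|u|}(\nu(u))
\end{equation}
for $|u|\leq h$ and $b\in\{0,1\}$, and by $t_w(u)=\Box$ for $|u|>h$.

\begin{lemma}
\label{lem:codes}
\begin{enumerate}[(a)]
\item For each $a\in\Gamma_\Box$ one can construct a finite automaton
  recognising the relation $\{(w,u)\mid t_w(u)=a\}$.
\item Every tree over $\Gamma$ of thickness at most $N$ equals $t_w$ for some
  code $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) While reading $w\otimes u$, the automaton stores the number of the prefix
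of $u$ read so far. At the first position after the end of $u$, it obtains
$t_w(u)$ by applying the map $\lambda$ found there. If there is no such
position, then $t_w(u)=\Box$.

(b) Let $h$ be the height of the tree. Number the nodes of each level
$1,2,\dotsc$ and give all non-nodes the number $0$. Now use~\eqref{eq:code}
to define the layers, filling in unused entries arbitrarily. No conflict
arises: distinct words of equal length share a number only if they are
non-nodes, and every non-node has label $\Box$ and both successors
numbered~$0$.\qed
\end{proof}

\subsection{Defining the Structure on Codes}

\begin{proof}[of Theorem~\ref{thm:slim}]
Let $\struct W$ be the structure on $\Delta^+\cup\{0,1\}^\star$ with
predicates for these two sets, the relations $v=u0$ and $v=u1$ on
$\{0,1\}^\star$, the length-lexicographic order on $\Delta^+$, and the
relations $t_w(u)=a$. Lemma~\ref{lem:codes}(a) provides a word automatic
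presentation of $\struct W$. The statements ``$t_w=t_{w'}$'' and ``$t_w$ is a
tree over $\Sigma$'' are first-order in $\struct W$. For the latter, note that
$\{u\mid t_w(u)\neq\Box\}$ is always finite.

Let $R\subseteq L^k$ be $L$ itself or a relation of the given structure, and
let $\aut B=(Q,\iota,\delta,F)$ be its automaton. We claim that
$(t_{w_1},\dotsc,t_{w_k})\in R$ holds precisely if all $t_{w_i}$ are trees
over $\Sigma$ and there is a code $z$ with $t_z(\epsilon)\in F$ such that
every node $u$ of $s=t_{w_1}\otimes\dotsb\otimes t_{w_k}$ satisfies
\[
  t_z(u)=\begin{cases}
    \iota(s(u)) & \text{if $u$ is a leaf of $s$,}\\
    \delta\bigl(s(u),t_z(u0),t_z(u1)\bigr) & \text{otherwise.}
  \end{cases}
\]
Indeed, given such a $z$, induction from the leaves yields
$t_z(u)=\aut B(s\restrict u)$, so $\aut B$ accepts $s$. Conversely, if the
tuple is in $R$, then $s$ has thickness at most $kK\leq N$. The same holds for
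the tree $u\mapsto\aut B(s\restrict u)$ on $\dom(s)$, and
Lemma~\ref{lem:codes}(b) supplies $z$.

The condition in the claim is first-order in $\struct W$, since $\iota$ and
$\delta$ are finite tables and $s(u)=(t_{w_1}(u),\dotsc,t_{w_k}(u))$. Hence
the set $D$ of length-lexicographically least codes of members of $L$ is
first-order definable. By Lemma~\ref{lem:codes}(b), $w\mapsto t_w$ is a
bijection from $D$ to $L$, and by the claim the preimage of each relation is
definable too. All formulae were obtained effectively, so
Theorem~\ref{thm:FO} computes the desired presentation.\qed
\end{proof}

\section{Fat Domains Exclude Word Automatic Presentations}

It remains to prove the converse for scattered orderings.

\begin{theorem}
\label{thm:fat}
A scattered linear ordering which has a tree automatic presentation with fat
domain is not word automatic.
\end{theorem}

\noindent We use a rank in the style of Cantor and Bendixson, which plays the
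part of the $\mathrm{VD}_*$-rank in~\cite{KRS05}. A subset $X$ of a linear
ordering is \emph{$0$-large} if it is non-empty, and \emph{$(r+1)$-large} if
it has infinitely many pairwise separated $r$-large subsets. Supersets of
$r$-large sets are $r$-large, and so $(r+1)$-large sets are $r$-large. The
\emph{rank} $\rk X\in\Nat\cup\{-1,\infty\}$ is the supremum of all $r$ for
which $X$ is $r$-large, with $\rk\emptyset=-1$. It depends only on the order
type of $X$, is at most $0$ for finite $X$, and satisfies
\begin{equation}
\label{eq:union}
  \rk(X\cup Y)=\max\{\rk X,\rk Y\}\,.
\end{equation}
To verify~\eqref{eq:union}, we show by induction that $X$ or $Y$ is $r$-large
whenever $X\cup Y$ is. This is clear for $r=0$. If $Z_0,Z_1,\dotsc$ are
pairwise separated $r$-large subsets of $X\cup Y$, then for each $i$ one of
$Z_i\cap X$ and $Z_i\cap Y$ is $r$-large. The same alternative occurs
infinitely often, so $X$ or $Y$ is $(r+1)$-large.

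\subsection{Boxes Have High Rank}

Fix a tree automatic presentation $(\aut A;\aut A_<)$ of a linear ordering
$(L;<)$ and abbreviate $\aut A_<(s\otimes s')$ by $\state{s,s'}$. The
following observation is the heart of the proof.

\begin{lemma}
\label{lem:faces}
Let $B\subseteq L$ be a $d$-box and $x\in B$. There are $|I|$-boxes
$B_I\subseteq B$, one for each $I\subseteq[1,d]$, such that
$B_\emptyset=\{x\}$ and such that $B_I$ and $B_J$ are separated whenever $I$
and $J$ are disjoint and not both empty.
\end{lemma}

\begin{proof}
Let $B$ be given by $t$, $u_1,\dotsc,u_d$, and $X_1,\dotsc,X_d$, and write
$x=t[x_1,\dotsc,x_d]$. By the pigeonhole principle, there are infinite sets
$Y_i\subseteq X_i\setminus\{x_i\}$ on which the map
$y\mapsto\bigl(\state{y,x_i},\state{x_i,y}\bigr)$ is constant. Put
\[
  B_I=\bigl\{t[s_1,\dotsc,s_d]\bigm|
     s_i\in Y_i\text{ for }i\in I,\ s_i=x_i\text{ for }i\notin I\bigr\}\,.
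\]
This is an $|I|$-box, given by the tree $x$ and its nodes $u_i$ with $i\in I$.

Let $I$ and $J$ be as stated, and consider $s=t[s_1,\dotsc,s_d]\in B_I$ and
$s'=t[s'_1,\dotsc,s'_d]\in B_J$. The pair $(s_i,s'_i)$ lies in
$Y_i\times\{x_i\}$ for $i\in I$, lies in $\{x_i\}\times Y_i$ for $i\in J$, and
equals $(x_i,x_i)$ otherwise. In each case $\state{s_i,s'_i}$ is independent
of the choice of $s$ and $s'$. By~\eqref{eq:conv}, so is $\state{s,s'}$. Thus
$s<s'$ holds for all choices or for none. Since $s$ and $s'$ have different
subtrees at $u_i$ for $i\in I\cup J$, they are distinct, and we conclude
$B_I<B_J$ or $B_J<B_I$.\qed
\end{proof}

\begin{proposition}
\label{prop:boxes}
Every $3^r$-box included in $L$ has rank at least $r$.
\end{proposition}

\begin{proof}
Boxes are non-empty, which settles $r=0$. By induction, it suffices to show
that for $d\geq1$ every $3d$-box $B\subseteq L$ includes infinitely many
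pairwise separated $d$-boxes.

Apply Lemma~\ref{lem:faces} at any point of $B$. Three disjoint $d$-element
subsets of $[1,3d]$ yield $d$-boxes $C_1<C_2<C_3$ inside $B$. Apply the lemma
to $B$ again, now at a point $x\in C_2$. The index sets $[1,3d]$ and
$\emptyset$ yield a $3d$-box $B'\subseteq B$ which is separated from $\{x\}$.
If $B'<\{x\}$ then $B'<C_3$, and if $\{x\}<B'$ then $C_1<B'$.

So $B$ includes a $d$-box and a $3d$-box $B'$ which are separated. Set the
$d$-box aside and repeat the argument inside $B'$, and so on forever. Each
$d$-box set aside is separated from all later ones.\qed
\end{proof}

\subsection{Word Automatic Scattered Orderings Have Finite Rank}

The next proposition is the scattered case of the theorem of Khoussainov,
Rubin, and Stephan, restated for our rank. The idea of splitting an interval
by prefixes is taken from their proof and from
Delhomm\'e's~\cite{KRS05,Del04}.

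\begin{proposition}
\label{prop:words}
If $(M;<)$ is a word automatic linear ordering with $\rk M=\infty$, then it is
not scattered.
\end{proposition}

\begin{proof}
We may assume that $M\subseteq\Lambda^\star$ and that a complete deterministic
finite automaton recognises $<$. We first show that the intervals $(a,b)$ have
only finitely many different ranks. With $n=\max\{|a|,|b|\}$, the interval
$(a,b)$ is the union of a finite set and the finitely many \emph{pieces}
$(a,b)\cap p\Lambda^\star$, where $p\in\Lambda^n$. For all
$x,y\in\Lambda^\star$ we have
\begin{align*}
  a\otimes px&=(a\otimes p)(\epsilon\otimes x)\,,\\
  px\otimes b&=(p\otimes b)(x\otimes\epsilon)\,,\\
  px\otimes py&=(p\otimes p)(x\otimes y)\,.
\end{align*}
Hence the three states reached on $a\otimes p$, $p\otimes b$, and $p\otimes p$
determine both the set $\{x\mid a<px<b\}$ and the relation
$\{(x,y)\mid px<py\}$, and with them the order type of the piece. So the
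pieces of all intervals together have finitely many order types.
By~\eqref{eq:union}, the intervals have finitely many ranks.

Choose $k\in\Nat$ which is not the rank of any interval $(a,b)$. Every set
$X\subseteq M$ with $\rk X>k$ has subsets $X_1<\dotsb<X_5$ of rank at least
$k$. Pick $a\in X_1$, $c\in X_3$, and $b\in X_5$. The intervals
$(a,c)\supseteq X_2$ and $(c,b)\supseteq X_4$ have rank at least $k$, and
therefore greater than $k$.

Taking $X=M$, we obtain an interval of rank greater than $k$. Taking for $X$
any such interval, we obtain a point $c$ which splits it into two intervals of
rank greater than $k$. Iterate this bisection. The splitting points are
ordered like the dyadic rationals strictly between $0$ and $1$, and so they
form a copy of $(\mathbb Q;<)$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:fat}]
By Theorem~\ref{thm:dichotomy}, the domain includes a $3^r$-box for every $r$.
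By Proposition~\ref{prop:boxes}, the ordering has infinite rank. As it is
scattered, Proposition~\ref{prop:words} shows that it is not word
automatic.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Decide by Theorem~\ref{thm:dichotomy} whether the domain of the given
presentation is slim. If it is, output the presentation from
Theorem~\ref{thm:slim}. If it is not, $\struct L$ is not word automatic by
Theorem~\ref{thm:fat}.\qed
\end{proof}

\section{Conclusions}

For a scattered linear ordering with a tree automatic presentation, the proof
closes a cycle of three implications: a slim domain gives word automaticity,
word automaticity gives finite rank, and finite rank gives a slim domain. Only
the second implication uses scatteredness. The decision itself consists of
finiteness tests for grammars read off the domain automaton.

The pigeonhole argument yields less quantitative information than the one it
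replaces. Huschenbett embeds a product of $r$ infinite orderings using $r$
independent subtrees, whereas we spend $3^r$ subtrees to reach rank $r$. This
costs nothing in Theorem~\ref{thm:main}, because a fat domain offers
arbitrarily many.

\end{document}
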